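\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Totally isoparametric foliations]{Totally isoparametric foliations on double disk bundles and exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which singular Riemannian foliations of codimension one on closed simply connected manifolds acquire constant principal curvatures after a change of metric. All of them do, except for the nonstandard foliations with two point leaves in odd dimensions. This decides the case left open in the classification of Ge and Radeschi in dimension $4$, and the case of even-dimensional exotic spheres left open by Qian and Tang. We then prove an $h$-principle for prescribing the principal curvatures. As an application, the principal curvatures of any classical isoparametric family with more than one principal curvature are realized on every homotopy sphere of the same dimension $n\geq5$.
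\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Cartan observed that if all the hypersurfaces of a parallel family in a round sphere have constant mean curvature, then they have constant principal curvatures. In a general Riemannian manifold\footnote{Manifolds are connected, and manifolds and metrics are smooth.} these two conditions are far apart. Following Ge, Tang and Yan \cite{GTY15}, a singular Riemannian foliation of codimension one is called \emph{isoparametric} if its regular leaves have constant mean curvature, and \emph{totally isoparametric} if they have constant principal curvatures. The model examples of the second kind are the orbits of cohomogeneity one actions.

A singular Riemannian foliation of codimension one splits a closed simply connected manifold into two disk bundles. Qian and Tang \cite{QT15} proved that every such splitting is isoparametric for a suitable metric. Constant principal curvatures seemed much more restrictive, for two reasons. First, by \cite{QT15}, an odd-dimensional exotic sphere has no totally isoparametric foliation whose singular leaves are two points; the even-dimensional case remained open. Second, the classification of Ge and Radeschi in dimension $4$ contains a foliation of $\CP^2\#-\CP^2$, with regular leaf $\sphere^1\times\sphere^2$, for which no totally isoparametric metric was found \cite[Cor.~3.4]{GR15}. They ruled out a natural class of metrics \cite[Prop.~3.5]{GR15} and expected that none exists.

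Our first result answers the existence question in all dimensions.

\begin{thm}\label{T:class}
Let $\fol$ be a singular Riemannian foliation of codimension one on a closed simply connected $n$-manifold $N$. Then $\fol$ is totally isoparametric for some metric on $N$ if and only if it is not of the following type: $n$ is odd, both singular leaves are points, and $(N,\fol)$ is not foliated diffeomorphic to the foliation of $\sphere^n$ by distance spheres.
\end{thm}

Thus the obstruction found by Qian and Tang is the only one. In particular we obtain

\begin{cor}\label{C:class}
\begin{enumerate}
\item Every singular Riemannian foliation of codimension one on a closed simply connected $4$-manifold is totally isoparametric for some metric.
\item Every homotopy sphere of even dimension $n\geq6$ carries a totally isoparametric foliation whose singular leaves are two points.
\item A closed simply connected manifold carries a totally isoparametric foliation if and only if it is a union of two disk bundles of rank greater than $1$.
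\end{enumerate}
\end{cor}

Theorem \ref{T:class} follows from an approximation theorem, in which the fundamental group is arbitrary. Call a vector bundle \emph{decomposable} if it is the direct sum of two subbundles of positive rank.

\begin{thm}\label{T:approx}
Let $\fol$ be an isoparametric foliation with closed leaves on a closed Riemannian manifold $(N,g)$, and suppose that the tangent bundle of a principal leaf is decomposable. Then $g$ is a $C^0$-limit of metrics $\tilde g$ with the following properties.
\begin{enumerate}
\item $\fol$ is totally isoparametric for $\tilde g$. Each principal leaf has at most two distinct principal curvatures, and the other leaves are totally geodesic.
\item On each principal leaf, the normal Jacobi operator has constant eigenvalues and commutes with the shape operator.
\item The volume density, the distances between the leaves and the mean curvatures of the principal leaves are the same for $\tilde g$ as for $g$.
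\end{enumerate}
\end{thm}

The hypothesis is automatic in even dimensions $n\geq4$, since the leaf then carries a line field.

In the second part of the paper we prescribe the principal curvatures themselves. A \emph{profile} $\lambda$ consists of smooth functions $\lambda_1>\dots>\lambda_q$ on an interval $(0,\ell)$, together with multiplicities $m_1,\dots,m_q$. A foliation \emph{has profile $\lambda$} if its singular leaves $B_\pm$ are at distance $\ell$, and the leaf at distance $t$ from $B_-$ has the principal curvatures $\lambda_i(t)$ with multiplicities $m_i$. The eigenspaces of the shape operator then define a homotopy class of ordered splittings of the tangent bundle of the leaf, which we call the \emph{principal flag}. It turns out that, apart from the local problem near $B_\pm$, this homotopy class is the only constraint. The terms used in the next statement are made precise in Subsection \ref{SS:germs}.

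\begin{thm}\label{T:h}
Let $N=D(\xi_-)\cup_\varphi D(\xi_+)$ be a union of disk bundles of rank greater than $1$ over closed manifolds $B_\pm$ of positive dimension, and let $\lambda$ be a profile with $q\geq2$. The foliation of $N$ by tubes is foliated diffeomorphic to one with profile $\lambda$ if there are germs of metrics of type $\lambda$ along $B_-$ and $B_+$ whose principal flags are homotopic under $\varphi$. Conversely, every foliation with profile $\lambda$ determines such data.
\end{thm}

By M\"unzner \cite{Mu80}, an isoparametric foliation of the unit sphere has the profile
\begin{equation}\label{E:munzner}
\lambda_i(t)=\cot\Big(t+\frac{(i-1)\pi}{q}\Big),\qquad 0<t<\frac{\pi}{q},\quad i=1,\dots,q.
\end{equation}
For $q=1$ this profile forces the metric to be round. For larger $q$ it does not even determine the smooth structure.

\begin{cor}\label{C:exotic}
Let $\fol_0$ be an isoparametric foliation of the unit sphere $\sphere^n$, $n\geq5$, with $q\geq2$ distinct principal curvatures. Then every homotopy $n$-sphere carries a metric and a totally isoparametric foliation whose leaves are diffeomorphic to those of $\fol_0$, with the same principal curvatures \eqref{E:munzner} and the same multiplicities.
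\end{cor}

The corresponding statements for constant mean curvature are due to Qian and Tang \cite{QT15} and Ge \cite{Ge16}, following earlier work of Ge and Tang \cite{GT13}. By contrast, the only exotic spheres with cohomogeneity one actions are Kervaire spheres \cite{St96}.

The proofs regard the principal directions as a control that steers the metric of a leaf along the normal geodesics. The use of Moser's theorem to match volume forms is taken from \cite{QT15}, and the passage to exotic spheres by regluing is as in \cite{Ge16}. The fast oscillations in Section \ref{S:osc} are an instance of Gromov's convex integration \cite{Gr86}, adapted to a relation that is not open. We obtain no lower curvature bounds (see Remark \ref{R:curv}), so our results do not bear on the conjectures about non-negative curvature in \cite{GR15}.

\section{Preliminaries}\label{S:prelim}

This section fixes notation and recalls the standard description of foliations of codimension one. We refer to \cite{Mol88,Ge16,GR15} for details.

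\subsection{Foliations of codimension one}\label{SS:codim1}
Let $\fol$ be a singular Riemannian foliation of codimension one with closed leaves on a closed $n$-manifold $(N,g)$. Let $L$ be a \emph{principal} leaf, that is, a two-sided leaf of dimension $m:=n-1$. The leaf space is a circle or an interval $[0,\ell]$.

In the second case, the end leaves $B_\pm$ are singular or one-sided. The normal geodesics identify $L$ with the unit normal bundle of either of them, and identify $N\setminus(B_-\cup B_+)$ with $L\times(0,\ell)$. In these coordinates
\begin{equation}\label{E:form}
g=dt^2+g_t
\end{equation}
for a path of metrics $g_t$ on $L$. In the first case, $N$ is the quotient of $L\times\RR$ by a map $(x,t)\mapsto(\varphi(x),t+\ell)$, and \eqref{E:form} holds again.

If $N$ is simply connected, then the leaves of any singular Riemannian foliation of codimension one are closed, the leaf space is an interval, and $B_\pm$ have codimension at least $2$. Hence
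\[
N=D(\xi_-)\cup_\varphi D(\xi_+),
\]
where $\xi_\pm$ are the normal bundles of $B_\pm$, and the leaves are the tubes around the zero sections. Conversely, for any such union of disk bundles of rank at least $2$, the tubes form an isoparametric foliation for some metric \cite{QT15}. The foliated diffeomorphism type depends only on the isotopy class of $\varphi$.

Let $\psi$ be a diffeomorphism of the disk $D^m$ that is the identity near the boundary, and let $\Sigma_\psi$ be the associated twisted $n$-sphere. If $N$ is oriented and $D^m$ is embedded in $L$ with the appropriate orientation, then
\begin{equation}\label{E:sum}
D(\xi_-)\cup_{\varphi\circ\psi}D(\xi_+)\cong N\#\Sigma_\psi .
\end{equation}
Every twisted sphere is of the form $\Sigma_\psi$. Every homotopy sphere of dimension at least $5$ is a twisted sphere, and it is standard in dimensions $5$ and $6$ \cite{Sm62,KM63}.

\subsection{Paths of metrics}\label{SS:paths}
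The \emph{shape operator} $S_t$ of a path $g_t$ is defined by $\dot g_t=2g_t(S_t\,\cdot,\cdot)$. For the metric \eqref{E:form} we have $S_t=\nabla\partial_t$, and the Riccati equation gives
\begin{equation}\label{E:riccati}
R(\cdot,\partial_t)\partial_t=-\dot S_t-S_t^2 .
\end{equation}
The mean curvature $\tr S_t$ is constant on $L$ for all $t$ exactly when the volume densities have the form
\begin{equation}\label{E:vol}
\vol(g_t)=v(t)\,\mu
\end{equation}
for a fixed density $\mu$. In that case $\tr S_t=\dot v/v$. The \emph{normalized} path $\hat g_t=v(t)^{-2/m}g_t$ has density $\mu$, and its shape operator is the trace-free part of $S_t$.

For an automorphism $A$ of the bundle $TL$ we write $A^*h=h(A\,\cdot,A\,\cdot)$. If $h$ is fixed and $\dot A_t=M_tA_t$, then
\begin{equation}\label{E:frame}
\text{the shape operator of } A_t^*h \text{ is }\ A_t^{-1}M_t^{\rm sym}A_t,
\end{equation}
where $M^{\rm sym}$ is the $h$-symmetric part of $M$. We measure the $C^0$-distance between metrics by
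\[
d(h,h')=\sup_{X\neq0}\big|\log|X|_h-\log|X|_{h'}\big| .
\]
It is unchanged if both metrics are pulled back by the same automorphism.

A path is \emph{split} if it has the form $\alpha(t)^2h|_{E_1}\oplus\beta(t)^2h|_{E_2}$ for a fixed metric $h$ and a fixed orthogonal splitting $TL=E_1\oplus E_2$, where one summand may be zero. It is \emph{locally split} if it is split near each value of $t$. This property is preserved under composition with a smooth function of $t$, and under multiplication by a positive function of $t$. For a split path, the shape operator and the Jacobi operator \eqref{E:riccati} are
\begin{equation}\label{E:split}
\frac{\dot\alpha}{\alpha}\,1_{E_1}\oplus\frac{\dot\beta}{\beta}\,1_{E_2}
\qquad\text{and}\qquad
-\Big(\frac{\ddot\alpha}{\alpha}\,1_{E_1}\oplus\frac{\ddot\beta}{\beta}\,1_{E_2}\Big).
\end{equation}

\subsection{Tubes}\label{SS:tubes}
Let $\xi$ be a Euclidean vector bundle of rank $k$ over a closed manifold $B$, with unit sphere bundle $L$. Let $g$ be a metric near the zero section that has the form \eqref{E:form} in polar coordinates. The rays in the fibers are then unit speed geodesics that realize the distance to $B$. So, along $B$, the fibers are orthogonal to $B$ and carry their Euclidean metric.

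A metric connection on $\xi$ splits $TL=V\oplus H$ into vertical and horizontal parts. Let $g_V$ be the unit round metric on $V$, and let $g_H$ be the lift to $H$ of the metric that $g$ induces on $B$. The connection metric
\[
g^0=dt^2+t^2g_V+g_H
\]
is smooth on $\xi$ and agrees with $g$ at the points of $B$. Therefore
\begin{equation}\label{E:asympt}
d\big(g_t,\ t^2g_V+g_H\big)\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}

\subsection{Rotating a symmetric endomorphism}
For a Euclidean vector space or vector bundle $E$, let $\pp(E)$ denote the trace-free symmetric endomorphisms and $\so(E)$ the skew-symmetric ones. Endomorphisms carry the inner product $\scal{P,Q}=\tr(PQ^T)$.

\begin{lem}\label{L:rot}
For every $m\geq2$ there is a constant $c=c(m)>0$ with the following property. Every Euclidean vector bundle $E$ of rank $m$ over a closed manifold $L$ has smooth sections $Y_1,\dots,Y_r$ of $\so(E)$ such that
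\[
\max_j\ \scal{Q,\ e^{Y_j(x)}Te^{-Y_j(x)}}\ \geq\ 2c\,|Q|\,|T|
\]
for all $x\in L$ and all $Q,T\in\pp(E_x)$.
\end{lem}

\begin{proof}
The representation of $SO(m)$ on $\pp(\RR^m)$ is irreducible and nontrivial. So for unit vectors $Q,T$, the function $R\mapsto\scal{Q,RTR^{-1}}$ has mean zero and does not vanish identically. Its maximum is therefore positive, and by compactness it is at least $3c$ for some $c>0$ independent of $Q$ and $T$. The maximum over a sufficiently dense finite set $\{e^{Y}:Y\in\mathcal Y\}\subset SO(m)$ is at least $2c$.

Choose finitely many cutoff functions $\chi_i$ on $L$, each supported in the domain of a local orthonormal frame, such that the sets $\{\chi_i=1\}$ cover $L$. The sections $\chi_iY$, $Y\in\mathcal Y$, defined by means of these frames, have the required property.
\end{proof}

\section{Foliations with constant principal curvatures}\label{S:exist}

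In this section we prove Theorem \ref{T:approx}, and then deduce Theorem \ref{T:class} and Corollary \ref{C:class}. In the first two subsections, $L$ is a closed $m$-manifold with decomposable tangent bundle.

\subsection{Chains of split paths}
Let $h$ be a metric on $L$, let $A$ be an automorphism of $TL$, and let $Q$ be a section of $\pp(TL,h)$ with exactly two eigenvalues, both constant. The path
\[
s\longmapsto(e^{sQ}A)^*h,\qquad s\in[0,1],
\]
is split and has constant volume density. We call it a \emph{move}. The reverse of a move is again a move.

\begin{lem}\label{L:local}
For every metric $h$ on $L$ and every $\epsilon>0$ there is $\delta>0$ with the following property. Any metric $h'$ with $\vol(h')=\vol(h)$ and $d(h,h')<\delta$ is joined to $h$ by a finite chain of moves that stays within distance $\epsilon$ of $h$.
\end{lem}

\begin{proof}
Choose an $h$-orthogonal splitting $TL=E_1\oplus E_2$ with positive ranks. Let $P$ be the trace-free endomorphism with these eigenspaces whose two eigenvalues differ by $1$. With $Y_j$ as in Lemma \ref{L:rot}, put $P_j=e^{Y_j}Pe^{-Y_j}$. By that lemma, the $P_j(x)$ span $\pp(T_xL)$ for every $x$.

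Fix $\tau>0$ so small that $d((e^{s\tau P_j})^*h,h)<\epsilon/2$ for all $j$ and all $s\in[0,1]$. For $Z=(Z_1,\dots,Z_r)\in\so(T_xL)^r$ define
\[
F_j=\exp\big(-\tau\,e^{Z_j}P_je^{-Z_j}\big)\exp(\tau P_j),\qquad A(Z)=F_r\cdots F_1 .
\]
If $Z$ is a smooth section, then applying the $2r$ exponential factors one after another joins $h$ to $A(Z)^*h$ by $2r$ moves. For $Z=0$ we have $F_j=1$, and the chain stays within $\epsilon/2$ of $h$. Hence it stays within $\epsilon$ of $h$ whenever $Z$ is $C^0$-small.

Consider the smooth fiber-preserving map
\[
\Phi:\so(TL)^r\longrightarrow\pp(TL),\qquad \Phi(Z)=\log\big(A(Z)^TA(Z)\big).
\]
It satisfies $\Phi(0)=0$ and $A(Z)^*h=h(e^{\Phi(Z)}\cdot,\cdot)$. Since
\[
F_j=e^{Z_j}e^{-\tau P_j}e^{-Z_j}e^{\tau P_j}=1+Z_j-e^{-\tau P_j}Z_je^{\tau P_j}+O(|Z_j|^2),
\]
its fiber derivative at $0$ is
\[
d\Phi(Z)=\sum_j\big(e^{\tau P_j}Z_je^{-\tau P_j}-e^{-\tau P_j}Z_je^{\tau P_j}\big)=2\sinh(\tau)\sum_j[P_j,Z_j].
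\]
The last equality holds because $\operatorname{ad}P_j$ has only the eigenvalues $0,\pm1$.

Suppose that $Q\in\pp(T_xL)$ is orthogonal to the image of $d\Phi$. Then $Q$ commutes with every $P_j(x)$, hence with every symmetric endomorphism, and so $Q=0$. Thus $d\Phi$ is onto in each fiber, and the orthogonal complement $W$ of its kernel is a smooth subbundle. By the inverse function theorem and the compactness of $L$, the map $\Phi|_W$ is a diffeomorphism between neighborhoods of the zero sections.

Finally, a metric $h'$ as in the statement equals $h(e^X\cdot,\cdot)$ for a $C^0$-small smooth section $X$ of $\pp(TL)$. The section $Z=(\Phi|_W)^{-1}(X)$ gives the desired chain.
\end{proof}

\begin{prop}\label{P:chain}
Let $h_t$, $t\in[a,b]$, be a $C^0$-continuous path of metrics on $L$, all with the same volume density $\mu$. For every $\epsilon>0$ there is a smooth, locally split path $\tilde h_t$ with density $\mu$, equal to $h_a$ near $t=a$ and to $h_b$ near $t=b$, such that $d(\tilde h_t,h_t)<\epsilon$ for all $t$.
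\end{prop}

\begin{proof}
Apply Lemma \ref{L:local} with $\epsilon/2$ to each metric of the path, choosing each $\delta$ less than $\epsilon/2$. By compactness, there is a subdivision $a=t_0<\dots<t_p=b$ such that each piece $\{h_t:t_i\leq t\leq t_{i+1}\}$ lies in the $\delta$-ball around one such metric $h$. Join $h_{t_i}$ to $h$, and $h$ to $h_{t_{i+1}}$, by chains of moves as in the lemma. Parametrize the resulting chain by $[t_i,t_{i+1}]$, in such a way that every move is stationary near its two ends. The concatenation is smooth and locally split, and it is $\epsilon$-close to $h_t$.
\end{proof}

\subsection{Proof of Theorem \ref{T:approx}}
Write $g=dt^2+g_t$ and $\vol(g_t)=v(t)\mu$, with $\mu$ of total mass $1$. Fix $\epsilon>0$. We will construct a smooth, locally split path $\tilde h_t$ with density $\mu$ and $d(\tilde h_t,\hat g_t)<2\epsilon$, such that
\begin{equation}\label{E:tilde}
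\tilde g=dt^2+v(t)^{2/m}\,\tilde h_t
\end{equation}
defines a smooth metric on $N$. Then $d(\tilde g,g)\leq2\epsilon$, and (3) holds by construction. The assertions on principal leaves in (1) and (2) follow from \eqref{E:split}.

Suppose first that the leaf space is a circle. Then $v$ is $\ell$-periodic and $\hat g_0=\varphi^*\hat g_\ell$. Apply Proposition \ref{P:chain} to $\hat g_t$ on $[0,\ell]$. The new path is constant near both ends, so \eqref{E:tilde} is smooth on $N$.

Suppose now that the leaf space is $[0,\ell]$. We begin with a model near $B_-$. Identify a neighborhood of $B_-$ with a disk bundle in its normal bundle, of rank $k$, and let $g^0$ be as in Subsection \ref{SS:tubes}. The function $J=\vol(g)/\vol(g^0)$ is smooth and equals $1$ on $B_-$. In polar coordinates,
\[
J=v(t)\,t^{1-k}\,\frac{\mu}{\vol(g_V+g_H)} .
\]
Letting $t\to0$ shows that the last factor is constant on $L$. So $J$ depends only on $t$. Restricting it to a line in a fiber, we see that it is a smooth even function of $t$. Put
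\[
\bar g=dt^2+J(t)^{2/m}\big(t^2g_V+g_H\big)=J^{2/m}g^0+\frac{1-J^{2/m}}{t^2}\,(t\,dt)^2 .
\]
The second expression shows that $\bar g$ is smooth across $B_-$. It has the same volume density as $g$, and it agrees with $g$ at the points of $B_-$. Moreover, $B_-$ is totally geodesic for $\bar g$, being the fixed set of the isometry $-1$ of the normal bundle.

Let $\bar h_t$ be the normalized path of $\bar g$. It is split and has density $\mu$, and $d(\bar h_t,\hat g_t)\to0$ as $t\to0$. Define $\bar h_t$ for $t$ near $\ell$ in the same way, using $B_+$. Choose $a\in(0,\ell/4)$ so small that $\bar h_t$ is defined and $d(\bar h_t,\hat g_t)<\epsilon$ whenever $t$ is within $2a$ of an endpoint. For these $t$, write $\bar h_t=\hat g_t(e^{X_t}\cdot,\cdot)$ with $X_t$ symmetric and trace-free.

Let $\chi:[a,\ell-a]\to[0,1]$ be continuous, equal to $1$ at the endpoints, and equal to $0$ on $[2a,\ell-2a]$. The path $h_t=\hat g_t(e^{\chi(t)X_t}\cdot,\cdot)$ has density $\mu$, is $\epsilon$-close to $\hat g_t$, and joins $\bar h_a$ to $\bar h_{\ell-a}$. On $[a,\ell-a]$, let $\tilde h_t$ be its approximation from Proposition \ref{P:chain}.

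On $(0,a]$ we put $\tilde h_t=\bar h_{u(t)}$. Here $u:(0,a]\to(0,a]$ is smooth, equals the identity on $(0,a/2]$, equals $a$ near $a$, and is so close to the identity that $d(\bar h_{u(t)},\bar h_t)<\epsilon$. We proceed likewise on $[\ell-a,\ell)$. The resulting path is smooth, locally split and $2\epsilon$-close to $\hat g_t$. The metric \eqref{E:tilde} coincides with the models $\bar g$ near $B_\pm$. It is therefore smooth on $N$, and $B_\pm$ are totally geodesic. \qed

\subsection{Proof of Theorem \ref{T:class}}
By \cite{QT15}, as recalled in Subsection \ref{SS:codim1}, we may assume that $\fol$ is isoparametric. If $n=2$, it is then totally isoparametric, so let $n\geq3$.

If one of the singular leaves has positive dimension, then both summands of the corresponding splitting $TL=V\oplus H$ have positive rank. If both singular leaves are points and $n$ is even, then $L=\sphere^{n-1}$ carries a line field. In either case Theorem \ref{T:approx} applies.

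It remains to treat odd $n$ with two point leaves. The standard foliation of $\sphere^n$ is totally isoparametric. For the converse we recall the argument of \cite{QT15}. The bundle $T\sphere^{n-1}$ is indecomposable, since a splitting would express its nonzero Euler class as a product of classes in vanishing cohomology groups. If $\fol$ is totally isoparametric, then the eigenspaces of each $S_t$ are subbundles. So $S_t$ is a constant multiple of the identity, and all the metrics $g_t$ are homothetic.

By \eqref{E:asympt}, the gluing map $\varphi$ between the unit tangent spheres at the two singular leaves is then a homothety, and hence an isometry. It extends to a linear isometry of the disks. Thus $(N,\fol)$ is foliated diffeomorphic to the standard foliation. \qed

\begin{proof}[Proof of Corollary \ref{C:class}]
Parts (1) and (2) are special cases of Theorem \ref{T:class}, since homotopy spheres of dimension at least $5$ are twisted spheres.

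In (3), necessity was recalled in Subsection \ref{SS:codim1}. Sufficiency follows from Theorem \ref{T:class}, unless $N$ is a twisted sphere $\Sigma_\psi$ of odd dimension $n\geq3$. In that case, apply \eqref{E:sum} to $\sphere^n=(\sphere^1\times D^{n-1})\cup(D^2\times\sphere^{n-2})$. This gives a splitting of $\Sigma_\psi$ with singular leaves of positive dimension, to which the theorem applies.
\end{proof}

\section{Prescribing the principal curvatures}\label{S:prescribe}

The paths of Section \ref{S:exist} stop and change direction at umbilic leaves. When a profile with $q\geq2$ is prescribed, there are no umbilic leaves, and the speed of the path is fixed in advance. We deal with this by rotating the principal directions rapidly.

\subsection{Germs and flags}\label{SS:germs}
Fix a profile $\lambda$ on $(0,\ell)$, and put $m=\sum m_i$. A \emph{flag} on an $m$-manifold $L$ is an ordered decomposition $TL=E_1\oplus\dots\oplus E_q$ into subbundles of ranks $m_1,\dots,m_q$. By the Gram--Schmidt process, two orthogonal flags that are homotopic are also homotopic through orthogonal flags.

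Let $\xi_\pm\to B_\pm$ be Euclidean vector bundles. Use the radial coordinate $t=|\cdot|$ on $\xi_-$, and $t=\ell-|\cdot|$ on $\xi_+$. A \emph{germ of type $\lambda$} along $B_\pm$ is a metric on a neighborhood of the zero section that has the form $dt^2+g_t^\pm$ in polar coordinates, and whose shape operators have the eigenvalues $\lambda_i(t)$ with multiplicities $m_i$. Their eigenspaces form flags on the unit sphere bundle. The homotopy class of these flags does not depend on $t$, and it is the \emph{principal flag} of the germ.

A foliation with profile $\lambda$ determines germs of type $\lambda$ through the normal exponential maps of $B_\pm$. The eigenspaces of $S_t$, $0<t<\ell$, give a homotopy between their principal flags. This is the converse statement in Theorem \ref{T:h}.

For the direct statement we need the following lemma, whose proof is postponed to Section \ref{S:osc}. The constant $c$ is the one from Lemma \ref{L:rot}.

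\begin{lem}[Oscillation Lemma]\label{L:osc}
Let $E$ be a Euclidean vector bundle of rank $m\geq2$ over a closed manifold $L$. For $t\in[a,b]$, let $T_t$ be a smooth family of nowhere vanishing sections of $\pp(E)$, and let $A_t$ be a smooth family of automorphisms of $E$ of determinant $1$. Suppose that
\[
|\dot A_tA_t^{-1}|\leq c\,|T_t|
\]
everywhere. Then there is a smooth family of automorphisms $\tilde A_t$, with $\tilde A_a=A_a$ and $\tilde A_b=A_b$, such that $\tilde M_t=(\partial_t\tilde A_t)\tilde A_t^{-1}$ has the following properties:
\begin{enumerate}
\item at every point, $\tilde M_t^{\rm sym}$ is conjugate to $T_t$;
\item $\tilde M_t=T_t$ for $t$ near $a$ and for $t$ near $b$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{T:h}}
Identify the two unit sphere bundles by $\varphi$ and call the result $L$. It is connected, because the ranks are at least $2$. Put
\[
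\bar\lambda=\frac1m\sum_im_i\lambda_i,\qquad
\Lambda=\Big(\sum_im_i(\lambda_i-\bar\lambda)^2\Big)^{1/2}>0,
\]
and choose $v>0$ on $(0,\ell)$ with $\dot v/v=m\bar\lambda$. Then $\vol(g_t^\pm)=v(t)\mu_\pm$ for fixed densities $\mu_\pm$.

By Moser's theorem \cite{Mos65}, whose proof applies to densities, two positive densities of the same total mass on $L$ differ by a diffeomorphism isotopic to the identity. So after an isotopy of $\varphi$ we may assume that $\mu_+=\kappa\mu_-$ for a constant $\kappa>0$. This changes neither the foliated diffeomorphism type nor the homotopy classes of the flags.

\medskip
\noindent\emph{Step 1. The integral of $\Lambda$ diverges at $0$.}
Choose metric connections on $\xi_\pm$. At a point of $L$, take nonzero vectors $U\in V$ and $U'\in H$ for the splitting given by $\xi_-$. They exist by our assumptions on the rank and on $\dim B_-$. Measuring lengths with $g_t^-$, we have
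\[
\Big|\frac{d}{dt}\log\frac{|U|_t}{|U'|_t}\Big|\leq\lambda_1-\lambda_q\leq2\Lambda .
\]
On the other hand, $|U|_t/|U'|_t\to0$ as $t\to0$, by \eqref{E:asympt}. Hence
\begin{equation}\label{E:diverge}
\int_0^{\ell/2}\Lambda\,dt=\infty .
\end{equation}

\medskip
\noindent\emph{Step 2. Shrinking the singular leaves.}
For $s>0$, let $C_s$ be the automorphism of the tangent bundle of the total space of $\xi_-$ that is the identity on vertical vectors and multiplication by $s$ on horizontal ones. It fixes $\partial_t$ and preserves the tangent spaces of the tubes. In polar coordinates, its restriction to $TL$ is independent of $t$.

Pulling back the germ by $C_s$ therefore gives the smooth metric $dt^2+C_s^*g_t^-$. Its shape operators are the conjugates by $C_s$ of the original ones. So it is again a germ of type $\lambda$, with the same principal flag. Writing $n_\pm=\dim B_\pm$, we have
\[
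\vol(C_s^*g_t^-)=s^{n_-}v(t)\mu_- .
\]
Since $C_s^*(s^2g_V+g_H)=s^2(g_V+g_H)$, it follows from \eqref{E:asympt} that
\begin{equation}\label{E:limit}
s^{-2}\,C_s^*g_s^-\longrightarrow g_V+g_H\qquad\text{in }C^0\text{ as }s\to0 .
\end{equation}

Modify the germ along $B_+$ in the same way, with the parameter $s'$ defined by $\kappa\,(s')^{n_+}=s^{n_-}$. Since $n_\pm>0$, we have $s'\to0$ as $s\to0$. Both modified germs now have the density $s^{n_-}v(t)\mu_-$. Write them as
\[
dt^2+w(t)\,h_t^\pm,\qquad w(t)=\big(s^{n_-}v(t)\big)^{2/m},
\]
so that $\vol(h_t^\pm)=\mu_-$. Put $a=s$ and $b=\ell-s'$.

The metric $h_a^-$ is the constant multiple of the left side of \eqref{E:limit} that has density $\mu_-$. Hence it converges to a metric on $L$ as $s\to0$. The same holds for $h_b^+$. So if we set $h=h_a^-$ and write
\[
h_b^+=(e^X)^*h,\qquad X\text{ a section of }\pp(TL,h),
\]
then $\max|X|$ stays bounded as $s\to0$. By \eqref{E:diverge}, we can fix $s$ so small that $a<b$, that both lie in the domains of the respective germs, and that
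\begin{equation}\label{E:room}
I:=\int_a^b\Lambda\,dt\ \geq\ \frac{\max|X|}{c} .
\end{equation}

\medskip
\noindent\emph{Step 3. Joining the germs.}
Let $S_t^\pm$ be the shape operators of $h_t^\pm$. Their eigenvalues are $\lambda_i-\bar\lambda$. Define $A_t^-$ for $t$ near $a$, and $A_t^+$ for $t$ near $b$, by
\[
\dot A_t^\pm=A_t^\pm S_t^\pm,\qquad A_a^-=1,\qquad A_b^+=e^X .
\]
The pull-back of $h_t^\pm$ by $(A_t^\pm)^{-1}$ has zero $t$-derivative, so $h_t^\pm=(A_t^\pm)^*h$. Therefore $T_t^\pm=A_t^\pm S_t^\pm(A_t^\pm)^{-1}$ is $h$-symmetric, and $\dot A_t^\pm=T_t^\pm A_t^\pm$.

The automorphisms $A_t^\pm$ are homotopic to the identity. So the eigenspaces of $T_t^\pm$ are $h$-orthogonal flags representing the two principal flags, which are homotopic by hypothesis. Consequently there is a smooth family $T_t$, $t\in[a,b]$, of sections of $\pp(TL,h)$ with the eigenvalues $\lambda_i(t)-\bar\lambda(t)$ and multiplicities $m_i$, which equals $T_t^-$ near $a$ and $T_t^+$ near $b$. Note that $|T_t|=\Lambda(t)$.

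Now put
\[
A_t=\exp\Big(\frac XI\int_a^t\Lambda\Big).
\]
By \eqref{E:room}, we have $|\dot A_tA_t^{-1}|=\Lambda(t)|X|/I\leq c\,|T_t|$. Let $\tilde A_t$ be the family provided by the Oscillation Lemma. Near $a$ it solves the same initial value problem as $A_t^-$, and near $b$ the same as $A_t^+$. Hence the metric
\[
dt^2+w(t)\,\tilde A_t^*h\qquad\text{on }L\times[a,b]
\]
agrees with the two modified germs near $t=a$ and $t=b$. Together with them, it defines a smooth metric on $N$ for which the tubes form a singular Riemannian foliation.

For $t\in[a,b]$, formula \eqref{E:frame} and the equality $\dot w/(2w)=\bar\lambda$ show that the shape operator is conjugate to $\bar\lambda(t)+T_t$. So the foliation has profile $\lambda$. \qed

\subsection{Exotic smooth structures}
We use the following theorem of Burghelea and Lashof \cite{BL74}; see also the introduction of \cite{CSS23}. If $m\geq6$ and $\psi$ is a diffeomorphism of $D^m$ that is the identity near the boundary, then the derivative
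\[
d\psi:(D^m,\partial D^m)\longrightarrow(GL^+(m,\RR),1)
\]
is null-homotopic.

\begin{prop}\label{P:sum}
Let $N$ be a closed simply connected manifold of dimension $n\geq5$, carrying a foliation with profile $\lambda$, where $q\geq2$ and both singular leaves have positive dimension. Then, for every homotopy $n$-sphere $\Sigma$, the manifold $N\#\Sigma$ carries a foliation with profile $\lambda$ whose leaves are diffeomorphic to the original ones.
\end{prop}

\begin{proof}
We may assume that $n\geq7$ and $\Sigma=\Sigma_\psi$. By \eqref{E:sum}, the manifold $N\#\Sigma$ is obtained from the same two disk bundles by composing the gluing map with $\psi$, supported in a disk $D^m\subset L$. We keep the two germs of type $\lambda$ given by the metric of $N$. By Theorem \ref{T:h}, it suffices to show that $\psi_*\mathcal E$ is homotopic to $\mathcal E$, where $\mathcal E$ is the principal flag.

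After a homotopy, $\mathcal E$ equals a constant flag $\mathcal E_0$ in the coordinates of $D^m$. Then $\psi_*\mathcal E=\mathcal E$ outside $D^m$, while on $D^m$ we have
\[
(\psi_*\mathcal E)_y=d\psi_{\psi^{-1}(y)}\,\mathcal E_0 .
\]
A null-homotopy of $d\psi$ relative to the boundary gives the required homotopy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:exotic}]
The singular leaves of $\fol_0$ have dimensions $m-m_1$ and $m-m_q$, which are positive since $q\geq2$. Apply Proposition \ref{P:sum} with $N=\sphere^n$.
\end{proof}

\begin{rem}\label{R:curv}
By \eqref{E:riccati}, the profile determines the Ricci curvature in the normal direction:
\[
\operatorname{Ric}(\partial_t,\partial_t)=-\sum_im_i(\dot\lambda_i+\lambda_i^2).
\]
For the metrics of Corollary \ref{C:exotic} it equals $n-1$, as on the unit sphere. Nevertheless, one cannot require these metrics to have even positive scalar curvature, because some homotopy spheres admit no such metric \cite{Hi74}.
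\end{rem}

\section{The oscillation lemma}\label{S:osc}

It remains to prove Lemma \ref{L:osc}. The argument has three steps:
\begin{enumerate}
\item write every small element of $\pp(E_x)$ as the mean of a loop of conjugates of $T_t(x)$;
\item run through these loops rapidly, to approximate a family of paths near $A_t$;
\item select a member of the family that has exactly the right endpoint.
\end{enumerate}

\begin{lem}[Step 1]\label{L:loops}
Let $\mathcal U$ be the set of triples $(x,t,W)$ with $x\in L$, $t\in[a,b]$, $W\in\pp(E_x)$ and $|W|<2c\,|T_t(x)|$. There is a smooth map
\[
\mathcal U\times\RR\ni(x,t,W;u)\longmapsto\mathcal T(x,t,W;u)\in\pp(E_x),
\]
$1$-periodic in $u$, with the following properties. Its values are conjugate to $T_t(x)$. Its mean over $u$ is $W$. It equals $T_t(x)$ for $u$ near the integers, uniformly on compact subsets of $\mathcal U$.
\end{lem}

\begin{proof}
Take $Y_1,\dots,Y_r$ from Lemma \ref{L:rot}. Choose smooth functions $\beta_1,\dots,\beta_r$ with pairwise disjoint compact supports in $(0,1)$, each attaining the value $1$. Put
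\[
K(x,\theta)=\exp\Big(\sum_j\beta_j(\theta)Y_j(x)\Big),\qquad
\Gamma(\theta)=K(x,\theta)\,T_t(x)\,K(x,\theta)^{-1}.
\]
The loop $\Gamma$ equals $T_t(x)$ near $\theta=0$ and $\theta=1$. For every unit vector $Q\in\pp(E_x)$, it satisfies
\begin{equation}\label{E:surround}
\max_\theta\scal{Q,\Gamma(\theta)}\geq2c\,|T_t(x)| .
\end{equation}

For $(x,t,W)\in\mathcal U$, consider the function
\[
\Psi(Q)=\log\int_0^1e^{\scal{Q,\Gamma(\theta)-W}}\,d\theta,\qquad Q\in\pp(E_x).
\]
Its Hessian in a direction $Q'\neq0$ is the variance of $\scal{Q',\Gamma(\theta)}$ with respect to a positive probability density. Applying \eqref{E:surround} to $\pm Q'/|Q'|$, we see that this function of $\theta$ is not constant. So the Hessian is positive definite.

By \eqref{E:surround} and uniform continuity, there is $\eta>0$ such that, for every unit vector $Q$, the inequality $\scal{Q,\Gamma(\theta)-W}\geq\eta$ holds on a set of measure at least $\eta$. Thus $\Psi(Q)\geq\eta|Q|+\log\eta$ for all $Q$. It follows that $\Psi$ has a unique critical point $Q_0$. It depends smoothly on $(x,t,W)$, by the implicit function theorem.

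The equation $d\Psi(Q_0)=0$ says that the positive probability density
\[
\rho(\theta)=e^{\scal{Q_0,\Gamma(\theta)-W}-\Psi(Q_0)}
\]
satisfies $\int_0^1\Gamma\rho\,d\theta=W$. Let $u\mapsto\theta(u)$ be the inverse of the diffeomorphism $\theta\mapsto\int_0^\theta\rho$ of $[0,1]$. Then $\mathcal T(x,t,W;u)=\Gamma(\theta(u))$, extended periodically, has all the stated properties.
\end{proof}

We now introduce a parameter that will be used to correct the endpoint. Put $\sigma(t)=(t-a)/(b-a)$. For a trace-free endomorphism $p$ of $E_x$, let
\[
A_t^p=A_t(x)\,e^{\sigma(t)p},\qquad
M_t^p=\dot A_t^p(A_t^p)^{-1}=\dot A_tA_t^{-1}+\dot\sigma\,A_t\,p\,A_t^{-1}.
\]
Write $M_t^p=W_t^p+\Omega_t^p$ for the decomposition into symmetric and skew-symmetric parts. Both are trace-free. Since $|T_t|$ is bounded away from zero, there is $\delta\in(0,1/2)$ such that
\[
|W_t^p|\leq\tfrac32\,c\,|T_t(x)|\qquad\text{for all }x,\ t\text{ and }|p|\leq\delta .
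\]
Choose a smooth $1$-periodic function $\zeta$ of mean $1$ that vanishes near the integers, and define
\[
F(x,t,p;u)=\mathcal T(x,t,W_t^p;u)+\zeta(u)\,\Omega_t^p .
\]
Then $F$ is trace-free, and its mean over $u$ is $M_t^p$. Its symmetric part is conjugate to $T_t(x)$, and $F=T_t(x)$ for $u$ near the integers. For a positive integer $\omega$, let $A_t^{p,\omega}$ be the solution of
\begin{equation}\label{E:ode}
\dot A_t^{p,\omega}=F\big(x,t,p;\omega\sigma(t)\big)\,A_t^{p,\omega},\qquad A_a^{p,\omega}=A_a(x).
\end{equation}
It has determinant $1$ and depends smoothly on $(x,t,p)$.

\begin{lem}[Step 2]\label{L:average}
As $\omega\to\infty$, the solution $A_t^{p,\omega}$ converges to $A_t^p$, together with its first derivatives in $p$, uniformly for $x\in L$, $t\in[a,b]$ and $|p|\leq\delta$.
\end{lem}

\begin{proof}
The function
\[
G(x,t,p;u)=(b-a)\int_0^u\big(F(x,t,p;u')-M_t^p\big)\,du'
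\]
is smooth and periodic in $u$. So it is bounded, and so are its derivatives. For large $\omega$, write
\[
A_t^{p,\omega}=\Big(1+\frac1\omega\,G\big(x,t,p;\omega\sigma(t)\big)\Big)D_t .
\]
Then $D_a=A_a(x)$, and \eqref{E:ode} becomes
\[
\dot D_t=\Big(1+\frac G\omega\Big)^{-1}\Big(M_t^p+\frac{FG-\partial_tG}{\omega}\Big)D_t .
\]
Here $\partial_tG$ is the derivative with $u$ held fixed, and everything is evaluated at $u=\omega\sigma(t)$. The coefficient of this linear equation differs from $M_t^p$ by $O(1/\omega)$, and the same holds for its derivatives in $p$. The claim follows from Gronwall's inequality, applied to the equation and to its derivative in $p$.
\end{proof}

\begin{lem}[Step 3]\label{L:end}
For large $\omega$, there is a smooth trace-free section $p$ of $\operatorname{End}(E)$, with $|p|\leq\delta$, such that $A_b^{p(x),\omega}=A_b(x)$ for all $x\in L$.
\end{lem}

\begin{proof}
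We have $A_b^{-1}A_b^p=e^p$ and $|e^p-1|\leq e^\delta-1<1$. So, by Lemma \ref{L:average}, the trace-free endomorphism
\[
\Theta_x(p)=\log\big(A_b(x)^{-1}A_b^{p,\omega}\big)
\]
is well defined for large $\omega$. It converges to $p$, together with its first derivatives in $p$, uniformly in $x$ and $|p|\leq\delta$.

Fix $\omega$ so large that, for every $x$, the map $p\mapsto p-\Theta_x(p)$ sends the closed $\delta$-ball into the $\delta/2$-ball and has derivative of norm at most $1/2$. This map has a unique fixed point $p(x)$, which is the unique zero of $\Theta_x$ in the ball. The derivative of $\Theta_x$ is invertible there, so $p(x)$ is smooth in $x$ by the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:osc}]
Put $\tilde A_t(x)=A_t^{p(x),\omega}$, with $\omega$ and $p$ as in Lemma \ref{L:end}. This family is smooth and has the required endpoints. By \eqref{E:ode},
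\[
\tilde M_t(x)=F\big(x,t,p(x);\omega\sigma(t)\big),
\]
and the symmetric part of the right side is conjugate to $T_t(x)$. Finally, $\omega\sigma(a)=0$ and $\omega\sigma(b)=\omega$ are integers, so $\tilde M_t=T_t$ near $a$ and near $b$.
\end{proof}

\end{document}
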